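\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\mni}{\medskip\noindent}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{CP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ch}{\operatorname{ch}}

\title[Rational Surfaces from a Two-Point Invariant]
{Rational Surfaces on K\"{a}hler Manifolds from a Two-Point Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
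Starr showed that a K\"{a}hler manifold of dimension $\geq 2$ in the
symplectic deformation class of $G/P$, or of a complete intersection of
low degree in $G/P$, is rationally connected and covered by rational
surfaces. We give a short proof. The only Gromov-Witten invariant it
uses is a primary two-point invariant, the homology class of the cone
of rational curves through a point.
\end{abstract}

\maketitle

\section{Statement of Results}\label{sec-results}

\mni
We give short proofs of two results of Starr \cite{St}: Theorem
\ref{thm-flag} on flag varieties and Theorem \ref{thm-ci} on complete
intersections. Both are deduced from Theorem \ref{thm-gen}.

\mni
K\"{a}hler manifolds are compact, connected and of positive dimension.
Two of them are \textbf{symplectically deformation equivalent} if, after
they are identified by a diffeomorphism, their K\"{a}hler forms are
joined by a path of symplectic forms. We then identify their homology
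groups. This equivalence preserves uniruledness, by Koll\'{a}r
\cite[Theorem 4.2.10]{Ko98} and Ruan \cite{Ru}.

\begin{conj}[Koll\'{a}r]\label{conj-K}
Symplectic deformation equivalence also preserves rational
connectedness.
\end{conj}

\begin{thm}[Flag varieties; {\cite[Theorem 1.5]{St}}]\label{thm-flag}
Let $P$ be a proper parabolic subgroup of a connected, semisimple
complex group $G$. Let $Z$ be a K\"{a}hler manifold symplectically
deformation equivalent to $G/P$.

\noindent\textbf{1.}
The variety $G/P$ is fiber type Fano. Its effective curve classes form
a free semigroup whose generators are classes of free rational curves.

\noindent\textbf{2.}
The manifold $Z$ is rationally connected.

\noindent\textbf{3.}
Either $Z\cong\PP^1$, or $Z$ has a covering family of rational surfaces.
\end{thm}

\begin{defn}[Curve classes]\label{defn-classes}
Let $X$ be a K\"{a}hler manifold with K\"{a}hler class $\omega$. A
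nonzero class $\beta\in H_2(X;\ZZ)$ is \textbf{dominant} if every point
of $X$ lies on a genus-$0$ stable map of class $\beta$. It is
\textbf{free} if it is the class of a \textbf{free map}, i.e., of a
nonconstant $v:\PP^1\to X$ with $v^*T_X$ globally generated.

A free class is \textbf{irreducible} if it is not the sum of a free
class and one or more classes of rational curves. It is
$\omega$-\textbf{minimal} if it has least $\omega$-degree among free
classes. Minimal classes are irreducible. A Fano manifold is
\textbf{fiber type} if each extremal ray of its Mori cone contains a
free class.
\end{defn}

\begin{defn}[Numerical invariants]\label{defn-numbers}
For an irreducible class $\beta$, let $F$ be the space of $1$-pointed,
genus-$0$ stable maps of class $\beta$ that send the marked point to a
fixed very general point of $X$. By Section \ref{sec-cone}, $F$ is
smooth and projective, possibly disconnected, of dimension
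$m_\beta=c_1(X)\cdot\beta-2$. Let $\psi$ be the first Chern class of the
cotangent line at the marked point. Set
$$
f_\beta=\int_F\psi^{m_\beta},\qquad\text{and, if } m_\beta>0,\qquad
s_\beta=\int_F c_1(F)\,\psi^{m_\beta-1}.
$$
\end{defn}

\mni
The next theorem contains Starr's general criterion
\cite[Theorem 1.10]{St}; see Remark \ref{rmk-gen}.

\begin{thm}[General criterion]\label{thm-gen}
Let $(Z,\omega)$ be a K\"{a}hler manifold.

\noindent\textbf{1.}
If the dominant classes span $H_2(Z;\QQ)$, then $Z$ is projective and
rationally connected.

\noindent\textbf{2.}
There is a covering family of rational surfaces on $Z$ if some
irreducible class $\beta$ satisfies
\begin{enumerate}
\item[(a)] $m_\beta>0$ and $s_\beta>0$, or
\item[(b)] $m_\beta=0$, $f_\beta=1$, and the rational quotient of $Z$
has fibers of dimension $\geq2$.
\end{enumerate}

\noindent\textbf{3.}
Suppose that $Z$ is symplectically deformation equivalent to a fiber
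type Fano manifold $X$. Then $Z$ is rationally connected, and the class
of $\omega$ is a K\"{a}hler class on $X$. Moreover, $X$ and $Z$ have the
same $\omega$-minimal classes $\beta$, with the same numbers $m_\beta$,
$f_\beta$, $s_\beta$.
\end{thm}

\begin{notat}\label{notat-ci}
Let $Y$ be a fiber type Fano manifold. On each extremal ray choose a
free class $\beta_i$ of least degree. Let $X=Y_1\cap\dots\cap Y_c$ be a
smooth complete intersection of nef hypersurfaces in $Y$. For a curve
class $\beta$ on $Y$, put $d_j=Y_j\cdot\beta$ and
$$
d_\beta=\sum_j d_j,\qquad e_\beta=\prod_j d_j!,\qquad
q_\beta=\sum_j\frac{d_j(d_j+1)}{2}.
$$
\end{notat}

\begin{thm}[Complete intersections; {\cite[Theorem 1.18]{St}}]
\label{thm-ci}
Assume that the $Y_j$ are preimages of ample hypersurfaces under a
holomorphic submersion of $Y$ onto a projective manifold $Y'$ with
$\dim Y'-c\geq3$.

\noindent\textbf{1.}
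The manifold $X$ is connected, and $H_2(X;\ZZ)=H_2(Y;\ZZ)$. An
irreducible class $\beta$ of $Y$ is free on $X$ if and only if
$d_\beta\leq m_\beta(Y)$. It is then irreducible on $X$, and
$$
m_\beta(X)=m_\beta(Y)-d_\beta,\qquad f_\beta(X)=e_\beta f_\beta(Y).
$$
If $d_\beta<m_\beta(Y)$, then also
$s_\beta(X)=e_\beta\bigl(s_\beta(Y)-q_\beta f_\beta(Y)\bigr)$.

\noindent\textbf{2.}
All $\beta_i$ are free on $X$ if and only if
$d_{\beta_i}\leq m_{\beta_i}(Y)$ for all $i$. In that case $X$ is fiber
type Fano with the same Mori cone as $Y$, and every K\"{a}hler manifold
$(Z,\omega)$ symplectically deformation equivalent to $X$ is rationally
connected. The class of $\omega$ is a K\"{a}hler class on $Y$.

\noindent\textbf{3.}
In that case, $Z$ has a covering family of rational surfaces if some
$\omega$-minimal class $\beta$ of $Y$ satisfies
\begin{enumerate}
\item[(i)] $m_\beta(Y)=0$ and $f_\beta(Y)=1$, or
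\item[(ii)] $d_\beta<m_\beta(Y)$ and $q_\beta f_\beta(Y)<s_\beta(Y)$.
\end{enumerate}
\end{thm}

\section{Approaches to rational connectedness and rational surfaces}
\label{sec-approaches}

\mni
The use of minimal classes is due to Koll\'{a}r and Ruan. Voisin
\cite{Vo} and Zhiyu Tian \cite{Ti} combined it with the rational
quotient, and Tian proved Conjecture \ref{conj-K} for threefolds.
Recently Tausik \cite{Ta} treated toric varieties. Wu \cite{Wu} treated
projective manifolds in the deformation class of any Fano manifold, by
estimating boundary contributions to descendants. We do not use these
theorems. Part 1 of Theorem \ref{thm-gen} is Starr's spanning criterion,
and we prove it with the same divisor as \cite[Proposition 2.1]{Wu}.

\subsection{Rational surfaces}
For the statements about surfaces we know of no earlier proof other than
Starr's, and we keep several of its ideas. Surfaces come from rational
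curves in $F$, as already in \cite{dJS07}, and these are detected by the
number $s_\beta$. Positivity for $G/P$ comes from an open orbit. The
numbers $e_\beta$ and $q_\beta$ come from orders of vanishing at the
marked point.

For projective targets, ampleness of $\psi$ also follows from
\cite{Ke}. The formula for $c_1(F)$ is due to Druel \cite{Dr} and de
Jong--Starr \cite{dJS17}; the form used here, with the identities
\eqref{eq-h}, is in Araujo--Castravet \cite{AC}. We include proofs of
both facts.

\subsection{Changes from Starr's proof}
Starr's Gysin identity \cite[Theorem 1.9]{St} converts divisor
insertions into descendants. We read it in the other direction:
$f_\beta$ and $s_\beta$ are integrals of Chern classes of $X$ over the
cone swept out by the curves in $F$. So only the homology class of this
cone has to be carried across the deformation, and descendants and
virtual canonical classes are not needed. There are four further
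simplifications.

\begin{enumerate}
\item We work at one very general point and look for one rational curve
in $F$. This removes the study of $\psi$ in families, with its use of
Barlet spaces and of limits of projective manifolds.
\item When $m_\beta=0$, we lift a rational curve of $Z$ to the moduli
space. This replaces the construction of a second nonzero Gromov-Witten
invariant from sections of conic bundles.
\item For $G/P$, the action of a Borel subgroup on $F$ settles both
cases. We need neither the contractions of $G/P$, nor its embeddings,
nor connectedness of $F$.
\item For complete intersections, Ehresmann's theorem moves a general
point of $X$ to a general point of $Y$. This replaces the theory of
flags of pseudodivisors in singular spaces.
\end{enumerate}

\section{Stable maps and Gromov-Witten invariants}\label{sec-gw}

\mni
We recall three standard facts. Let $(X,\omega)$ be a K\"{a}hler
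manifold and let $\beta\neq0$. Write $M_\beta$ for the moduli stack of
$1$-pointed, genus-$0$ stable maps $(C,p,v)$ of class $\beta$, and
$\ev:M_\beta\to X$ for evaluation at $p$. Let $M_\beta^o$ be the open
subset where $C\cong\PP^1$ and $v$ is free and birational onto its
image.

\begin{fact}[Free curves; {\cite{FP}, \cite[II.3]{Ko96}, \cite{Ru}}]
\label{fact-free}
The analytic stack $M_\beta$ is compact, and its coarse space is
projective if $X$ is. It is nonempty for only finitely many $\beta$ of
bounded $\omega$-degree. The subset $M^o_\beta$ is a manifold on which
$\ev$ is a submersion, with relative tangent spaces
$$
T_{\ev}=H^0(C,v^*T_X(-p))\,/\,H^0(C,T_C(-p))
$$
of dimension $c_1(X)\cdot\beta-2$. Free classes are dominant, and every
rational curve through a very general point is free.
\end{fact}

\begin{fact}[Rational quotient; \cite{Ca81,Ca92,KMM}]\label{fact-quot}
There is a proper holomorphic submersion $\phi:X^o\to Q^o$, defined on a
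dense Zariski open subset of $X$ and algebraic if $X$ is projective,
with these properties. Each fiber is a projective manifold in which any
two points lie on a rational curve. Every rational curve of $X$ that
meets a very general fiber is contained in it.
\end{fact}

\mni
Let $\eta$ be the cohomology class of a point. Define the \textbf{cone
class} $\kappa_\beta\in H_*(X;\QQ)$ by the genus-$0$, two-point
Gromov-Witten invariant,
$$
\gamma\cdot\kappa_\beta=\langle\eta,\gamma\rangle^X_{0,\beta},
\qquad\gamma\in H^*(X;\QQ).
$$

\begin{fact}[Gromov-Witten invariants; \cite{LT,Ru}]\label{fact-gw}
Like the Chern classes of $X$, the class $\kappa_\beta$ is invariant
under symplectic deformation. Suppose that some fiber $\ev^{-1}(x)$,
possibly empty, lies in $M_\beta^o$, and let $u:U\to X$ be the universal
map over that fiber. Then $\kappa_\beta=u_*[U]$. In particular, if
$\kappa_\beta\neq0$, then $\beta$ is dominant.
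\end{fact}

\mni
The equality $\kappa_\beta=u_*[U]$ says that the virtual class is the
fundamental class where the maps are unobstructed. These are the same
properties that the Koll\'{a}r--Ruan theorem uses.

\section{The Psi Class and the Cone Class}\label{sec-cone}

\mni
Fix a very general point $x$ of a K\"{a}hler manifold $(X,\omega)$. Let
$R$ be the fiber of the rational quotient through $x$. Every genus-$0$
stable map that meets $R$ lies in $R$.

\begin{lem}\label{lem-split}
Each stable map in $\ev^{-1}(x)\subset M_\beta$ expresses $\beta$ as a
free class plus a possibly empty sum of classes of rational curves. If
that sum is empty, then the map lies in $M^o_\beta$.
\end{lem}

\begin{proof}
Some irreducible component of the image contains $x$, so its
normalization is free. The rest of the image cycle is a sum of rational
curves. If this sum is empty, then the domain has a single noncontracted
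component, which maps birationally onto its image. Any further component
would force a contracted leaf of the dual tree. Such a leaf has at most
two special points, contrary to stability.
\end{proof}

\mni
Now let $\beta$ be irreducible and write $m=m_\beta$. By the lemma and
Fact \ref{fact-free}, $F=\ev^{-1}(x)$ lies in $M_\beta^o$ and is a
nonempty compact manifold of pure dimension $m$. It is projective, since
it parameterizes maps to the projective manifold $R$. Let
$\pi:U\to F$ be the universal $\PP^1$-bundle, $\sigma\subset U$ the
marked section, and $u:U\to X$ the universal map. Then $u(\sigma)=x$,
and the normal bundle of $\sigma$ has class $-\psi$.

A class in $H^2(U;\RR)$ is determined by its degree on the fibers and
its restriction to $\sigma$. The class $h=\sigma+\pi^*\psi$ has degree
$1$ and restricts to $0$. Hence, for $D\in H^2(X;\RR)$ and $r\geq0$,
\begin{equation}\label{eq-h}
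\sigma h=0,\qquad u^*D=(D\cdot\beta)\,h,\qquad
\pi_*(h^{r+1})=\pi_*(h\,\pi^*\psi^r)=\psi^r .
\end{equation}

\begin{prop}\label{prop-ample}
The map $u$ has finite fibers over $X\setminus\{x\}$, and $\psi$ is
ample. In particular, $m<\dim X$ and $f_\beta>0$.
\end{prop}

\begin{proof}
For a subvariety $S\subset F$ of dimension $r$, \eqref{eq-h} gives
$$
(\omega\cdot\beta)^{r+1}\int_S\psi^r=\int_{\pi^{-1}S}u^*\omega^{r+1}.
$$
This is positive if $u$ is generically finite on $\pi^{-1}S$. That holds
when $S$ is a curve, because only finitely many members of $F$ have a
given image. So $\psi$ is positive on curves.

If $u$ contracted a curve $\Gamma$ to a point other than $x$, then
$\Gamma$ would miss $\sigma$ and would not be a fiber of $\pi$. This
gives the contradiction $0=h\cdot\Gamma=\psi\cdot\pi_*\Gamma>0$. So $u$
has finite fibers away from $x$, the integral is positive for every $S$,
and $\psi$ is ample by the Nakai--Moishezon criterion.
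\end{proof}

\begin{prop}\label{prop-cone}
With $H=c_1(X)/(m+2)$, we have
$$
f_\beta=H^{m+1}\cdot\kappa_\beta,\qquad\text{and, if } m>0,\qquad
s_\beta=\Bigl(H^{m-1}\ch_2(X)+\frac m2H^{m+1}\Bigr)\cdot\kappa_\beta .
$$
In particular, $\kappa_\beta\neq0$.
\end{prop}

\begin{proof}
Since $\kappa_\beta=u_*[U]$ and $u^*H=h$, the first formula follows from
\eqref{eq-h}.

For the second, note that $c_1(T_\pi)=2\sigma+\pi^*\psi$ and
$\pi_!\OO(-\sigma)=0$. So for a vector bundle $A$ on $U$ of degree $a$
on the fibers, Grothendieck--Riemann--Roch gives
$$
c_1\bigl(\pi_!A(-\sigma)\bigr)
=\pi_*\Bigl(\ch_2(A)+c_1(A)\bigl(\tfrac12c_1(T_\pi)-\sigma\bigr)\Bigr)
=\pi_*\ch_2(A)+\frac a2\,\psi .
$$
Apply this to $u^*T_X$, of degree $m+2$, and to $T_\pi$, of degree $2$.
In both cases $R^1\pi_*A(-\sigma)=0$. Also
$c_1(T_\pi)^2=4\sigma h+\pi^*\psi^2$ pushes forward to $0$. By the
description of $T_F$ in Fact \ref{fact-free},
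$$
c_1(F)=\pi_*u^*\ch_2(X)+\frac m2\,\psi .
$$
Multiply by $\psi^{m-1}$ and integrate. Since
$\sigma\cdot u^*\ch_2(X)=0$, we may replace $\pi^*\psi$ by $h=u^*H$ in
the first term.
\end{proof}

\begin{cor}\label{cor-min}
The $\omega$-minimal classes are exactly the classes of least
$\omega$-degree in $\{\beta\neq0:\kappa_\beta\neq0\}$.
\end{cor}

\begin{proof}
Minimal classes lie in this set by Proposition \ref{prop-cone}. Each
class in the set is dominant. By Lemma \ref{lem-split}, it is either
free or of larger degree than some free class. Finally, if free classes
exist, then minimal ones do, by Fact \ref{fact-free}.
\end{proof}

\section{Proof of Theorem \ref{thm-gen}}\label{sec-gen}

\begin{proof}[Proof of Part 1]
Since $H_2(Z;\QQ)$ is spanned by complex curves, a holomorphic $2$-form
on $Z$ has zero periods and so vanishes. By Kodaira's theorem, $Z$ is
projective.

Suppose that the base $Q^o$ of the rational quotient is not a point. Let
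$D$ be the closure of the preimage of a nonempty hypersurface in $Q^o$.
A very general fiber $R$ misses $D$, and every dominant class is
represented in $R$. So $D$ has degree $0$ on all dominant classes, and
its rational cohomology class is $0$. This is impossible for a nonzero
effective divisor. Hence $Z=R$.
\end{proof}

\begin{proof}[Proof of Part 2]
Use the notation of Section \ref{sec-cone} on $Z$. It suffices to find a
unirational surface through the very general point $x$. Indeed, such a
surface is rational by Castelnuovo's theorem. Also, the generically
finite meromorphic maps $\PP^2\dashrightarrow Z$ fall into countably
many families, so one of these families then dominates $Z$.

In case (a), some component of $F$ has $K_F\cdot\psi^{m-1}<0$. Since
$\psi$ is ample, $K_F$ is not nef. By Mori's theorem \cite{Mo}, a
projective manifold whose canonical class is not nef contains a rational
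curve. For such a curve $\Gamma\subset F$, the surface $\pi^{-1}\Gamma$
is rational. By Proposition \ref{prop-ample}, its image is a surface
through $x$.

In case (b), $F$ is a single point, corresponding to a curve
$\ell\subset R$. The proper map $\ev$ is \'{e}tale at that point, so it
is an isomorphism over a neighborhood of $x$. Since $\dim R\geq2$, there
is a rational curve $\ell'\subset R$ joining $x$ to a point outside
$\ell$. The space $\ev^{-1}(\ell')$ parameterizes maps to $R$, so it is
algebraic, and it is isomorphic to $\ell'$ over a neighborhood of $x$.
Its intersection with $M^o_\beta$ therefore has a component $\Gamma$
that contains $F$ and is birational to $\ell'$. The universal curve over
$\Gamma$ is a $\PP^1$-bundle with a section, hence a rational surface.
The closure of its image contains both $\ell$ and $\ell'$, so it is a
surface through $x$.
\end{proof}

\begin{proof}[Proof of Part 3]
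Since $X$ is Fano, its Mori cone is polyhedral and spans $H_2(X;\RR)$.
On each extremal ray take a free class $\beta_i$ of least degree. It is
irreducible, because the summands of an effective decomposition lie on
the same ray. So $\kappa_{\beta_i}\neq0$, and $\beta_i$ is dominant on
$Z$ by Fact \ref{fact-gw}. By Part 1, $Z$ is rationally connected.

Since $\beta_i$ is effective on $Z$, we have $\omega\cdot\beta_i>0$ for
all $i$. By Kleiman's criterion, the class of $\omega$ is K\"{a}hler on
$X$. The manifolds $X$ and $Z$ have the same cone classes and Chern
classes. So they have the same $\omega$-minimal classes by Corollary
\ref{cor-min}, with the same numbers by Proposition \ref{prop-cone}.
\end{proof}

\begin{rmk}\label{rmk-gen}
The hypotheses of \cite[Theorem 1.10]{St} are phrased with the
descendants $\langle\tau_m(\eta)\rangle_{0,\beta}$ and
$\langle\tau_{m-1}(\eta),\ch_2+\frac m2H^2\rangle_{0,\beta}$. Here is
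the translation. For irreducible $\beta$ these are integrals over $F$
and $U$, where the cotangent class at the first marked point is $\psi$,
resp.\ $h$. So they equal $f_\beta$ and $s_\beta$.

Starr's \emph{symplectically pseudo-free} classes have a nonzero
invariant with a point insertion. They are thus dominant throughout the
deformation class, which gives his Part 1. His \emph{symplectically
free} classes are dominant and include all irreducible classes. As in
Corollary \ref{cor-min}, those of least $\omega$-degree are the
$\omega$-minimal classes of $Z$. In particular, minimal classes are
indecomposable in his semigroup. For a minimal class,
\emph{symplectically $2$-free} means (a). Also \emph{symplectically
ruling} implies (b), since $R$ then carries two independent classes and
cannot be a curve. This gives his Part 2. His Part 3 holds because a
nonzero pseudo-effective class has positive degree with respect to the
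ample class $\psi$.
\end{rmk}

\section{Proof of Theorem \ref{thm-flag}}\label{sec-flag}

\mni
Let $X=G/P$, with base point $x$, and let $B\subset P$ be a Borel
subgroup. We use the Bruhat decomposition in the following form, cf.\
\cite{Bo,FW}. The group $B$ has finitely many orbits on $X$. The
$B$-stable irreducible curves $L_i$ are smooth rational curves through
$x$. Their classes $\beta_i$ form a basis of $H_2(X;\ZZ)$, dual to the
basis of Schubert divisors.

\mni
Translation by $G$ shows that the Schubert divisors are nef. So the
effective curve classes are the nonnegative integer combinations of the
$\beta_i$. Since $T_X$ is globally generated, each $\beta_i$ is free. In
particular $c_1(X)\cdot\beta_i\geq2$, so $X$ is Fano by Kleiman's
criterion. This proves Part 1. It also shows that every $\beta_i$ is
irreducible, and that every minimal class, for any K\"{a}hler class, is
one of the $\beta_i$.

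\begin{prop}\label{prop-borel}
If $m_{\beta_i}=0$, then $f_{\beta_i}=1$. If $m_{\beta_i}>0$, then
$s_{\beta_i}>0$.
\end{prop}

\begin{proof}
By homogeneity we may form $F$ and $U$ at the base point. The connected
group $B$ acts on each of their components, and $\pi$ and $u$ are
equivariant.

If $m=0$, then $B$ fixes each point of $F$. The corresponding curve is
$B$-stable of class $\beta_i$, so it is the smooth curve $L_i$. Thus $F$
is one point.

Suppose that $m>0$, and let $F'$ be a component of $F$. The $B$-stable
variety $u(\pi^{-1}F')$ has finitely many orbits, hence a dense one.
Since $u$ is generically finite on $\pi^{-1}F'$, there is a dense orbit
in $\pi^{-1}F'$, and so in $F'$. Choose $m$ vector fields from the Lie
algebra of $B$ that are independent at a point of this orbit. Their
wedge product is a nonzero section of $-K_{F'}$. It vanishes at a
$B$-fixed point, which exists by Borel's fixed point theorem. So
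$c_1(F')$ is the class of a nonzero effective divisor, and
$c_1(F')\cdot\psi^{m-1}>0$ because $\psi$ is ample.
\end{proof}

\mni
Now let $\omega$ be the K\"{a}hler class of $Z$. By Part 3 of Theorem
\ref{thm-gen}, $Z$ is rationally connected, and some $\beta_i$ is
$\omega$-minimal on $Z$ with the same numbers as on $X$. If $\dim Z=1$,
then $Z\cong\PP^1$. Otherwise $\beta_i$ satisfies (a) or (b) by
Proposition \ref{prop-borel}, and $Z$ has a covering family of rational
surfaces. This proves Theorem \ref{thm-flag}. \qed

\section{Proof of Theorem \ref{thm-ci}}\label{sec-ci}

\begin{proof}[Proof of Part 1]
The first assertion is the usual Lefschetz argument. Put $n=\dim Y'$ and
$k=\dim Y-n$. The $c$ open sets $Y\setminus Y_j$ cover $Y\setminus X$.
Each of their intersections is a bundle with fibers of real dimension
$2k$ over a smooth affine $n$-fold. By the Andreotti--Frankel theorem,
it has no cohomology above degree $n+2k$. By Mayer--Vietoris and
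duality,
$$
H_i(Y,X;\ZZ)\cong H^{2n+2k-i}(Y\setminus X;\ZZ)=0
\quad\text{for } i\leq n-c,
$$
and in particular for $i\leq3$.

Let $t$ be the section of $N=\bigoplus_j\OO(Y_j)$ that defines $X$.
Since the normal bundle $N|_X$ is nef, free maps to $X$ are free in $Y$.
Let $\beta$ be irreducible on $Y$, and write $m=m_\beta(Y)$ and
$d=d_\beta$. On $X$, too, $\beta$ is not a free class plus one or more
rational curves. So if $\beta$ is free on $X$, then it is irreducible
there, and $0\leq m_\beta(X)=m-d$ by adjunction.

Conversely, assume that $d\leq m$. Let $x$ be very general in $X$, and
let $F_X$ be the evaluation fiber over $x$ for stable maps to $X$. By
Lemma \ref{lem-split}, this possibly empty space consists of free
birational maps. The point $x$ need not be general in $Y$, so we move
it.

Let $M_\beta$ be the moduli stack for $Y$. Each $v^*\OO(Y_j)$ has
nonnegative degree on every component of the tree $C$, so
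$H^1(C,v^*N(-p))=0$. Therefore the spaces
$$
H^0(C,v^*N(-p))\subset H^0(C,v^*N)
$$
form vector bundles $E\subset V$ on $M_\beta$, with $E$ of rank $d$, and
$t$ gives a section of $V$. Choose a Hermitian metric on $V$, smooth
over $M^o_\beta$. Let $t'$ be the orthogonal projection of $t$ to $E$,
and let $W\subset M_\beta$ be its zero set.

On $\ev^{-1}(x)$ we have $t'=t$, because $t(x)=0$. So the fiber of $W$
over $x$ is $F_X\subset M^o_\beta$. At a point of $F_X$, the derivative
$T_{\ev}\to E$ of $t'$ is induced by
$$
H^0(C,v^*T_Y(-p))\to H^0(C,v^*N(-p)).
$$
It is surjective since $H^1(C,v^*T_X(-p))=0$, and its kernel is
$T_{F_X}$. As $W$ is compact, there is a ball around $x$ in $Y$ over
which $W$ lies in $M^o_\beta$ and this derivative remains surjective.
Over the ball, $W$ is a fiber bundle by Ehresmann's theorem. Take $y$ in
the ball and very general in $Y$, and put $F_Y=\ev^{-1}(y)$. Then $F_X$
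is homologous in $M_\beta^o$ to the oriented zero set of a transverse
section of $E|_{F_Y}$. Thus
\begin{equation}\label{eq-euler}
\int_{F_X}\alpha=\int_{F_Y}\alpha\,c_d(E)
\qquad\text{for all }\alpha\in H^*(M^o_\beta;\QQ).
\end{equation}

On $F_Y$, the order of vanishing at $p$ filters the $j$th summand of $E$
with line bundle quotients of classes $\psi,2\psi,\dots,d_j\psi$. So
$c_d(E)=e_\beta\psi^d$ and $c_1(E)=q_\beta\psi$ there. With
$\alpha=\psi^{m-d}$, the right side of \eqref{eq-euler} is
$e_\beta f_\beta(Y)>0$. Hence $F_X$ is nonempty, $\beta$ is free on $X$,
and $f_\beta(X)$ is as stated. If $d<m$, the choice
$\alpha=\bigl(c_1(T_{\ev})-c_1(E)\bigr)\psi^{m-d-1}$ gives $s_\beta(X)$.
\end{proof}

\begin{proof}[Proof of Part 2]
As in Section \ref{sec-gen}, the $\beta_i$ are irreducible on $Y$, so
Part 1 gives the equivalence. Suppose that they are free on $X$. The
Mori cone of $X$ contains them and lies in that of $Y$, so the cones
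agree. Since $c_1(X)\cdot\beta_i\geq2$, the manifold $X$ is fiber type
Fano. By Part 3 of Theorem \ref{thm-gen}, $Z$ is rationally connected
and $\omega\cdot\beta_i>0$ for all $i$. So the class of $\omega$ is
K\"{a}hler on $Y$.
\end{proof}

\begin{proof}[Proof of Part 3]
We first check that $d_\beta=0$ in case (i). There $\ev$ is \'{e}tale
and generically injective on $M^o_\beta$, hence an open embedding. So a
Zariski open $Y^o\subset Y$ is a $\PP^1$-bundle over a quasi-projective
base, with fibers of class $\beta$. Write $\beta=\sum a_i\beta_i$ with
real $a_i\geq0$ and, say, $a_1>0$. Take a free curve of class $\beta_1$
that meets $Y^o$. If it is not a fiber, some hypersurface of the base
meets its image without containing it. The closure $D$ of the preimage
then has $D\cdot\beta=0$ and $D\cdot\beta_1>0$. This is impossible,
since $D$ is nonnegative on each free class $\beta_i$. So
$\beta=\beta_1$, and $0\leq d_\beta\leq m_\beta(Y)=0$.

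In both cases, $\beta$ is now free on $X$ by Part 1. It is
$\omega$-minimal on $X$, because free classes of $X$ are free on $Y$.
The formulas of Part 1 give $m_\beta(X)=0$ and $f_\beta(X)=1$ in case
(i), and $m_\beta(X)>0$ and $s_\beta(X)>0$ in case (ii). Since
$\dim Z\geq3$, Parts 3 and 2 of Theorem \ref{thm-gen} finish the proof.
\end{proof}

\begin{rmk}
In \cite[Theorem 1.18]{St}, the map $Y\to Y'$ contracts the ruling
classes and the $\beta_i$ are primitive. They stay primitive on $X$, so
$X$ is again \emph{integrally} fiber type. If the $\beta_i$ freely
generate the semigroup spanned by the free classes of $Y$, they do so on
$X$, so $X$ is again \emph{simplicially} Fano. Outside this simplicial
case, we understand the identification of free cones as it is proved in
\cite{St}, for the real cones and their primitive generators.

Starr requires (i) or (ii) of one minimal class when $Z$ is
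symplectomorphic to $X$, and of every indecomposable symplectically free
class in general. By Remark \ref{rmk-gen}, each of these requirements
implies the hypothesis of Part 3.
\end{rmk}

\end{document}
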